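\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[On the structure theorem for additive functions]
{On the structure theorem for large deviations of additive functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radziwi\l\l's structure theorem says how far out the tails of two additive
functions can agree, in terms of their values on the primes. We give a short
self-contained proof. One exponential change of measure, applied to both
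functions at once, turns the question about tails into a question about
Laplace transforms near the origin, where the answer can be read off a Taylor
series. The proof needs no Cram\'er series, no distinction between lattice and
non-lattice distributions, and no mean-value or large deviation theorem from
the literature.
\end{abstract}

\subjclass[2020]{Primary: 11N64. Secondary: 11N60, 11K65, 60F10}

\maketitle
\tableofcontents

\section{Introduction}

Consider a strongly additive function, $f(n)=\sum_{p\mid n}f(p)$. Kac's
heuristic treats divisibility by different primes as independent events, and
assigns to the values $f(n)$, $n\le x$, the mean and the variance
\[
 \mu(f;x)=\sum_{p\le x}\frac{f(p)}{p},\qquad
 \sigma^2(f;x)=\sum_{p\le x}\frac{f(p)^2}{p}\Big(1-\frac1p\Big).
\]
For fixed $\Delta$ and a wide class of $f$, the Erd\H{o}s--Kac theorem shows
that
\[
 \D_f(x;\Delta):=\frac1x\,\#\Big\{n\le x:
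 \frac{f(n)-\mu(f;x)}{\sigma(f;x)}\ge\Delta\Big\}
\]
tends to the normal tail $1-\Phi(\Delta)$, which retains no trace of $f$.
Radziwi\l\l\ \cite{R09} discovered that as $\Delta$ grows with $x$ this
frequency retains more and more of $f$, and finally determines it. He worked
with the following class.

\begin{definition}
The class $\mathcal C$ consists of the strongly additive $f$, with $f(p)>0$
for all primes $p$, that have the two properties below.
\begin{itemize}
\item For each $A>0$, uniformly in $t\ge0$ and $x\ge2$,
\begin{equation}\label{tail}
 \#\{p\le x: f(p)\ge t\}\ll_A\pi(x)e^{-At}.
\end{equation}
\item For some distribution function $\Psi(f;t)$ whose second moment is not
zero, and each $B>0$, uniformly in $t\in\mathbb R$,
\begin{equation}\label{rate}
 \frac{\#\{p\le x: f(p)\le t\}}{\pi(x)}
 =\Psi(f;t)+O_B\big((\log x)^{-B}\big).
\end{equation}
\end{itemize}
\end{definition}

Write $m_k(f)=\int t^k\dd\Psi(f;t)$. A relation holds uniformly in
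$1\le\Delta\le o(R)$ when it holds for every choice of
$\Delta=\Delta(x)\ge1$ with $\Delta=o(R)$. Our aim is a simple proof of the
main result of \cite{R09}.

\begin{theorem}[The ``structure theorem'']\label{main}
Let $f,g\in\mathcal C$ and $\sigma=\sigma(x)$ satisfy
$\sigma(f;x)\sim\sigma\sim\sigma(g;x)$. Then
\begin{equation}\label{compare}
 \D_f(x;\Delta)\sim\D_g(x;\Delta)
\end{equation}
is valid uniformly
\begin{enumerate}
\item in $1\le\Delta\le o(\sigma^{1/3})$ in all cases, both sides being
asymptotic to $1-\Phi(\Delta)$;
\item in $1\le\Delta\le o(\sigma^\alpha)$, where $1/3<\alpha<1$, if and only
if $m_k(f)=m_k(g)$ for
$3\le k\le\varrho(\alpha):=\lceil(1+\alpha)/(1-\alpha)\rceil$;
\item in $1\le\Delta\le o(\sigma)$ if and only if
$\Psi(f;\cdot)=\Psi(g;\cdot)$;
\item in $1\le\Delta\le c\sigma$, where $c>0$ is fixed, if and only if $f=g$.
\end{enumerate}
\end{theorem}

\begin{example}
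Let $f$ count the distinct prime factors of $n$, and let $g$ do the same but
count the prime $3$ twice. The tails agree for $\Delta=o(\sigma)$, and every
range $\Delta\le c\sigma$ tells them apart.
\end{example}

The proof in \cite{R09} rests on an asymptotic formula for $\D_f(x;\Delta)$
in the whole range $\Delta\ll\sigma$. This takes a mean-value theorem for
$e^{zf(n)}$ in vertical strips and two saddle-point analyses, one for lattice
and one for non-lattice $\Psi$. Radziwi\l\l\ later gave a shorter argument
\cite{R11}, for a class of functions that are bounded on the primes. It
avoids the lattice analysis. It quotes a mean-value theorem of Levin and
Fainleib \cite{LF} and large deviation theorems of Ma\v{c}iulis \cite{Ma} and
Hwang \cite{Hw}. Both proofs then expand each tail in a Cram\'er series, whose
coefficients come from an implicitly defined saddle point, and recover the
moments by composing and inverting power series. Asymptotics for such tails
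have also been obtained through mod-$\phi$ convergence \cite{FMN}.

The theorem, however, concerns only the \emph{ratio} of two tails. We observe
that Cram\'er's change of measure tolerates a small error in its parameter,
so that one parameter serves for both $f$ and $g$. It then never has to be
computed: the tails agree when the Laplace transforms do. The transforms
display the moments $m_k$ explicitly, and the Cram\'er series disappears.
Two further simplifications keep the rest short. We need the mean value of
$e^{zf(n)}$ only for small $z$, where it reduces to a logarithmic sum over
squarefree integers that requires nothing beyond Chebyshev and Mertens. And
in part (4), a suitable zero of an Euler product identifies $f(p)$ through a
single congruence.

Several ideas are borrowed. Recovering $f$ from the zeros of that product is
the idea of \cite{R09}, as is the use of the boundedness of characteristic
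functions in part (3). The passage from tails to Laplace transforms by
integration is used for part (4) in \cite{R11}; here it gives the necessity
in (2) and (3) as well. Following a change of measure by a Berry--Esseen
bound is the classical method of Cram\'er \cite{Cr}; see also \cite{Hw,FMN},
and \cite{FY} for a Tauberian theorem in a similar spirit. The differential
equation in Section \ref{sec:mean} is the device of Wirsing \cite{Wi} and of
Levin and Fainleib \cite{LF}, in the form familiar from
\cite[Chapter 5]{HR} and \cite[Chapter 1]{IK}.

\section{Precise statement of results}

We deduce Theorem \ref{main} from two propositions. The first is purely
probabilistic. In it, all objects depend on a parameter $x\to\infty$.

\begin{definition}
Let $\sigma=\sigma(x)\to\infty$. A real random variable $Y=Y_x$ is
\emph{regular at scale $\sigma$} if for some fixed $\delta>0$ and all large
$x$ we have $\E[e^{sY}]=e^{K(s)}$ in the disc $|s|\le\delta\sigma$, where $K$
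is analytic and, uniformly in the disc,
\[
 K(0)=0,\qquad K'(0)=o(1),\qquad K''(0)=1+o(1),\qquad K'''(s)\ll1/\sigma.
\]
\end{definition}

A standard normal variable is regular at every scale.

\begin{proposition}\label{comparison}
Let $Y_1,Y_2$ be regular at scale $\sigma$. Put
$D_j(y)=\mathbb P(Y_j\ge y)$ and $M_j(s)=\E[e^{sY_j}]$.
\begin{enumerate}
\item[(a)] If $1\le\Delta=o(\sigma)$, and $M_1\sim M_2$ uniformly on
$[0,4\Delta]$, then $D_1(\Delta)\sim D_2(\Delta)$.
\item[(b)] There is an $\varepsilon>0$ with the following property. If
$t\to\infty$, $t\le\varepsilon\sigma$, and $D_1\sim D_2$ uniformly on
$[1,4t]$, then $M_1(t)\sim M_2(t)$.
\end{enumerate}
\end{proposition}

The second proposition contains the arithmetic. Let $N$ be a uniformly random
integer in $[1,x]$, and set
\[
 Y_f=\frac{f(N)-\mu(f;x)}{\sigma(f;x)},\qquad M_f(s)=\E[e^{sY_f}].
\]
Thus $\D_f(x;\Delta)$ equals $\mathbb P(Y_f\ge\Delta)$, up to the harmless
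factor $\lfloor x\rfloor/x$. Let $\hat\Psi(f;z)=\int e^{zt}\dd\Psi(f;t)$ and
\[
 \phi_f(z)=\sum_{k\ge2}m_k(f)\frac{z^k}{k!},\qquad
 L(f;z)=\prod_p\Big(1-\frac1p\Big)^{\hat\Psi(f;z)-1}
 \Big(1+\frac{e^{zf(p)}-1}{p}\Big).
\]
We shall see in Section \ref{sec:primes} that these three functions are
entire.

\begin{proposition}\label{laplace}
Let $f\in\mathcal C$ and $\sigma^2=m_2(f)\log\log x$. Then $Y_f$ is regular
at scale $\sigma$. Moreover, there are a $\delta>0$ and an entire function
$E_f$ with $E_f(0)=0$ such that, uniformly in $|z|\le\delta$,
\begin{equation}\label{M}
 M_f(z\sigma)=(\log x)^{\phi_f(z)}
 \bigg(\frac{e^{E_f(z)}L(f;z)}{\Gamma(\hat\Psi(f;z))}+o(1)\bigg).
\end{equation}
\end{proposition}

\begin{remark}
We use \eqref{rate} for just one value of $B$, which may be as small as we
like. So the proof also covers the positive functions in the class of
\cite{R11}. Apart from basic analysis, the only results we quote are
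Chebyshev's bound $\pi(x)\ll x/\log x$, Mertens's estimates
\[
 \sum_{p\le x}\frac{\log p}{p}=\log x+O(1),\qquad
 \sum_{p\le x}\frac1p=\log\log x+\text{const}+o(1),
\]
and Esseen's smoothing inequality \eqref{esseen}.
\end{remark}

\noindent\textbf{Plan of the paper.} Proposition \ref{laplace} is proved in
Section \ref{sec:lemmata} and Proposition \ref{comparison} in Section
\ref{sec:tails}. These two sections are independent of each other. Section
\ref{sec:structure} deduces Theorem \ref{main}.

\section{Notation}

We write $U\sim V$ for $U=(1+o(1))V$. Implied constants may depend on $f$ and
$g$. The following abbreviations are used below.
\begin{align*}
 \ell&:=\log\log x,\\
 \kappa=\kappa(z)&:=\hat\Psi(f;z)-1=m_1(f)z+\phi_f(z),\\
 h(d)=h_z(d)&:=\begin{cases}
 \prod_{p\mid d}(e^{zf(p)}-1)&\text{if $d$ is squarefree},\\
 0&\text{otherwise}.\end{cases}
\end{align*}
Note that $e^{zf(n)}=\sum_{d\mid n}h_z(d)$.

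\section{Preliminary lemmata}\label{sec:lemmata}

Fix $f\in\mathcal C$, and $0<\eta\le1/8$ such that \eqref{rate} holds with
$B=8\eta$.

\subsection{Sums over primes}\label{sec:primes}

\begin{lemma}\label{primes}
The function $\hat\Psi(f;z)$ is entire. Locally uniformly in $z$,
\[
 h_z(p)\ll p^{1/4}\qquad\text{and}\qquad
 \sum_{p\le x}\big(h_z(p)-\kappa(z)\big)\ll\frac{x}{(\log x)^{1+4\eta}}.
\]
\end{lemma}

\begin{proof}
Taking $x=p$ and $t=f(p)$ in \eqref{tail} gives $e^{Af(p)}\ll_Ap$ for every
$A$, and hence the first bound. Letting $x\to\infty$ in \eqref{tail} gives
$1-\Psi(f;t)\ll_Ae^{-At}$. As $\Psi(f;t)=0$ for $t<0$, the transform
$\hat\Psi$ is entire. Let $F_x(t)$ be the left side of \eqref{rate}. The
geometric mean of the bounds supplied by \eqref{tail} and \eqref{rate} is
\[
 F_x(t)-\Psi(f;t)\ll_A(\log x)^{-4\eta}e^{-At/2}\qquad(t\ge0).
\]
The second bound follows, since by integration by parts the sum equals
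$-\pi(x)z\int_0^\infty e^{zt}(F_x(t)-\Psi(f;t))\dd t$.
\end{proof}

By partial summation and Mertens's estimates we obtain, locally uniformly
in $z$,
\begin{align}
 \sum_{p\le y}\frac{h_z(p)\log p}{p}
 &=\kappa(z)\log y+O\big((\log2y)^{1-4\eta}\big)\qquad(y\ge1),\label{mert1}\\
 \sum_{p\le x}\frac{h_z(p)}{p}&=\kappa(z)\ell+H(z)+o(1),\label{mert2}
\end{align}
with $H$ entire. We may differentiate \eqref{mert2} once and twice at $z=0$.
Since $\sum_pf(p)^2/p^2$ converges, there are constants $a,b$ such that
\begin{equation}\label{meanvar}
 \mu(f;x)=m_1(f)\ell+a+o(1),\qquad \sigma^2(f;x)=m_2(f)(\ell-2b)+o(1).
\end{equation}

\begin{corollary}\label{euler}
The function $L(f;z)$ is entire, and it vanishes exactly when
$e^{zf(p)}=1-p$ for some prime $p$. For each $z$,
\[
 L(f;z)=\lim_{s\to1^+}\zeta(s)^{-\kappa(z)}\prod_p\big(1+h_z(p)p^{-s}\big).
\]
\end{corollary}

\begin{proof}
Let $z$ lie in a compact set and let $1\le s\le2$. For large $p$, the
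logarithm of $(1-p^{-s})^{\kappa}(1+h(p)p^{-s})$ is
$(h(p)-\kappa)p^{-s}+O(p^{-3/2})$. By Lemma \ref{primes} and partial
summation, the sum of these logarithms converges uniformly in $s$ and $z$.
This gives all three claims.
\end{proof}

\subsection{A mean-value theorem near the origin}\label{sec:mean}

\begin{lemma}\label{mean}
There is a $\delta>0$ such that, uniformly in $|z|\le\delta$,
\[
 \frac1x\sum_{n\le x}e^{zf(n)}
 =(\log x)^{\kappa(z)}\bigg(\frac{L(f;z)}{\Gamma(1+\kappa(z))}+o(1)\bigg).
\]
\end{lemma}

\begin{proof}
Choose $\delta$ with $\kappa(\delta)\le\eta$. For $|z|\le\delta$ we then have
$|\kappa|\le\eta$ and $|h(p)|\le h_\delta(p)$. Put $u=\log x$ and
\[
 S(u)=\sum_{d\le x}\frac{h(d)}{d},\qquad
 T(u)=\int_0^uS(v)\dd v=\sum_{d\le x}\frac{h(d)}{d}\log\frac xd.
\]
Let $u\ge1$. By \eqref{mert2},
\begin{equation}\label{abs}
 \sum_{d\le x}\frac{|h(d)|}{d}
 \le\exp\Big(\sum_{p\le x}\frac{h_\delta(p)}{p}\Big)\ll u^\eta.
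\end{equation}
Lemma \ref{primes} gives $\sum_{p\le y}h_\delta(p)\log p\ll y$. Using
$u\le\log d+x/d$ in the usual way, we get
\[
 u\sum_{d\le x}|h(d)|
 \le\sum_{n\le x}|h(n)|\sum_{p\le x/n}h_\delta(p)\log p
 +x\sum_{d\le x}\frac{|h(d)|}{d}\ll xu^\eta.
\]
Therefore
\[
 \frac1x\sum_{n\le x}e^{zf(n)}
 =\frac1x\sum_{d\le x}h(d)\Big\lfloor\frac xd\Big\rfloor
 =S(u)+O(u^{\eta-1}),
\]
and it suffices to show that $u^{-\kappa}S(u)\to L(f;z)/\Gamma(1+\kappa)$
uniformly.

We have
\[
 uS(u)-T(u)=\sum_{d\le x}\frac{h(d)\log d}{d}
 =\sum_{n\le x}\frac{h(n)}{n}
 \sum_{\substack{p\le x/n\\p\nmid n}}\frac{h(p)\log p}{p}.
\]
By \eqref{abs}, dropping the condition $p\nmid n$ costs
$\ll u^\eta\sum_p|h(p)|^2p^{-2}\log p\ll u^\eta$. So \eqref{mert1} and
\eqref{abs} give
\begin{equation}\label{ode}
 uS(u)=(1+\kappa)T(u)+O(u^{1-3\eta}).
\end{equation}
The function $T$ is continuous and piecewise linear, with $T'=S$. By
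\eqref{ode}, the derivative of $u^{-1-\kappa}T(u)$ is $O(u^{-1-2\eta})$, so
$u^{-1-\kappa}T(u)$ converges uniformly in $z$. By \eqref{ode} again,
$u^{-\kappa}S(u)$ converges uniformly to some $C(z)$.

To identify the limit, fix $z$ and let $\varepsilon\to0^+$. Then
\[
 \prod_p\Big(1+\frac{h(p)}{p^{1+\varepsilon}}\Big)
 =\varepsilon\int_0^\infty S(u)e^{-\varepsilon u}\dd u
 =\big(C(z)\Gamma(1+\kappa)+o(1)\big)\varepsilon^{-\kappa}.
\]
As $\zeta(1+\varepsilon)\sim1/\varepsilon$, Corollary \ref{euler} gives
$C(z)\Gamma(1+\kappa)=L(f;z)$.
\end{proof}

\subsection{The Laplace transform of $Y_f$}

\begin{proof}[Proof of Proposition \ref{laplace}]
Let $|z|$ be small and put $w=z\sigma/\sigma(f;x)$. By Lemma \ref{mean} and
\eqref{meanvar},
\[
 M_f(z\sigma)=e^{-w\mu(f;x)}\,\E[e^{wf(N)}]
 =e^{\ell\phi_f(w)-aw}
 \bigg(\frac{L(f;w)}{\Gamma(\hat\Psi(f;w))}+o(1)\bigg).
\]
Also by \eqref{meanvar}, $w=z+(bz+o(1))/\ell$, so that
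$\ell\phi_f(w)=\ell\phi_f(z)+bz\phi_f'(z)+o(1)$. This proves \eqref{M} with
$E_f(z)=bz\phi_f'(z)-az$.

The fraction in \eqref{M} equals $1$ at $z=0$. Hence, on a smaller fixed disc
and for large $x$, the principal logarithm $\lambda(z)$ of
$M_f(z\sigma)e^{-\ell\phi_f(z)}$ is analytic and bounded, with
$\lambda(0)=0$. By Cauchy's estimates its first three derivatives are $O(1)$
on the disc of half the radius. Since $\phi_f(0)=\phi_f'(0)=0$ and
$\ell\phi_f''(0)=\sigma^2$, the function
$K(s)=\ell\phi_f(s/\sigma)+\lambda(s/\sigma)$ has the properties required for
regularity.
\end{proof}

\section{Tails and Laplace transforms}\label{sec:tails}

We use Esseen's smoothing inequality \cite[XVI.3, Lemma 2]{Fe} in the
following form. Let $\nu,\gamma$ be probability measures on $\mathbb R$ with
the same finite mean and with characteristic functions $\hat\nu,\hat\gamma$.
If $\gamma$ has a continuous density bounded by $1$, then for every interval
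$I$ and every $V>0$,
\begin{equation}\label{esseen}
 |\nu(I)-\gamma(I)|\ll\frac1V
 +\int_{-V}^{V}|\hat\nu(v)-\hat\gamma(v)|\,\frac{\mathrm dv}{|v|},
\end{equation}
with an absolute implied constant. Below we write $M_j=e^{K_j}$.

\begin{proof}[Proof of Part (a) of Proposition \ref{comparison}]
We first choose one parameter $t$ for both variables. By regularity,
$K_j''(s)=1+o(1)$ and $K_j'(s)=s+o(\Delta)$ uniformly on $[0,4\Delta]$. So
there is a $t\sim\Delta$ with $K_1'(t)=\Delta$. For large $x$ we have
$t\ge1/2$ and $t+1\le4\Delta$. Taylor's formula gives
\[
 K_j'(t)=K_j(t+1)-K_j(t)-\tfrac12+o(1),
\]
and by hypothesis $K_1-K_2=o(1)$ at $t$ and at $t+1$. Hence
$K_2'(t)=\Delta+o(1)$.

Let $\nu_j$ be the law of $Y_j-\Delta$ under the probability measure
$e^{tY_j}\dd\mathbb P/M_j(t)$. Its mean is $K_j'(t)-\Delta=o(1)$ and its
variance is $K_j''(t)=1+o(1)$. Let $\gamma_j$ be the normal law with this mean
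and variance. For $|v|\le c_0\sigma$, with $c_0>0$ small and fixed, the bound
on $K_j'''$ gives
\[
 \hat\nu_j(v)=e^{K_j(t+iv)-K_j(t)-iv\Delta}
 =\hat\gamma_j(v)\,e^{O(|v|^3/\sigma)}
 =\hat\gamma_j(v)+O\big(\sigma^{-1}|v|^3e^{-v^2/4}\big).
\]
By \eqref{esseen}, $\nu_j$ and $\gamma_j$ differ by $O(1/\sigma)=o(1/t)$ on
every interval. The density of $\gamma_j$ tends uniformly to the standard
normal density. So, uniformly in $w\ge0$,
\[
 \nu_j([0,w/t])=\Phi(w/t)-\tfrac12+o\big((1+w)/t\big).
\]
Undoing the change of measure, we find
\begin{align*}
 \frac{e^{t\Delta}D_j(\Delta)}{M_j(t)}
 =\int_{[0,\infty)}e^{-ty}\dd\nu_j(y)
 &=\int_0^\infty e^{-w}\,\nu_j([0,w/t])\dd w\\
 &=\int_0^\infty e^{-w}\big(\Phi(w/t)-\tfrac12\big)\dd w+o(1/t).
\end{align*}
The last integral is $\gg1/t$ and does not depend on $j$. Therefore
$D_1(\Delta)/D_2(\Delta)\sim M_1(t)/M_2(t)\sim1$.
\end{proof}

\begin{proof}[Proof of Part (b) of Proposition \ref{comparison}]
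Choose $\varepsilon$ so that $1/2\le K_j''\le3/2$ on $[0,2\varepsilon\sigma]$
for large $x$. Then $K_j(t)\ge t^2/5$ and $K_j(2t)\le4t^2$ for large $x$. In
the identity
\[
 M_j(t)=t\int_{-\infty}^\infty e^{ty}D_j(y)\dd y,
\]
the range $y\le1$ contributes at most $e^t$. The range $y\ge4t$ contributes at
most $1$, because $D_j(y)\le e^{4t^2-2ty}$ by Markov's inequality. Both
contributions are $o(M_j(t))$, and on the remaining range $D_1\sim D_2$.
\end{proof}

\section{The ``structure theorem''}\label{sec:structure}

By \eqref{meanvar}, the hypothesis $\sigma(f;x)\sim\sigma(g;x)$ says that
$m_2(f)=m_2(g)$. Theorem \ref{main} is unaffected if $\sigma$ is replaced by
an asymptotically equal function, so we take $\sigma^2=m_2(f)\ell$. By
Proposition \ref{laplace}, $Y_f$ and $Y_g$ are regular at scale $\sigma$, and
\begin{equation}\label{small}
 M_f(t)\sim\exp\big(\ell\,\phi_f(t/\sigma)\big)
 \qquad\text{uniformly in }0\le t\le o(\sigma).
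\end{equation}
The same holds for $g$.

\subsection{The range $1\le\Delta\le o(\sigma^\alpha)$, with $\alpha\le1$}

Let $k\ge3$ be the least index with $m_k(f)\ne m_k(g)$, and put $k=\infty$ if
there is no such index.

\begin{lemma}\label{threshold}
Let $0<\alpha\le1$. Then \eqref{compare} holds uniformly in
$1\le\Delta\le o(\sigma^\alpha)$ if and only if $\alpha\le1-2/k$.
\end{lemma}

\begin{proof}
If $k=\infty$ then $\phi_f=\phi_g$, and the claim follows from \eqref{small}
and Proposition \ref{comparison}(a). Otherwise \eqref{small} gives, for some
constant $\beta\ne0$ and uniformly in $0\le t\le o(\sigma)$,
\[
 \log\frac{M_f(t)}{M_g(t)}
 =(\beta+o(1))\Big(\frac{t}{\sigma^{1-2/k}}\Big)^k+o(1).
\]
This tends to $0$ for $t=o(\sigma^{1-2/k})$, so by Proposition
\ref{comparison}(a) the relation \eqref{compare} holds in
$1\le\Delta\le o(\sigma^{1-2/k})$. It tends to $\beta$ for
$t=\sigma^{1-2/k}$, so by Proposition \ref{comparison}(b) the relation does
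not hold uniformly in $1\le\Delta\le4\sigma^{1-2/k}$.
\end{proof}

\begin{proof}[Proof of Parts (1), (2) and (3) of Theorem \ref{main}]
We have $\ell\phi_f(t/\sigma)=t^2/2+O(t^3/\sigma)$, so $M_f(t)\sim e^{t^2/2}$
uniformly in $0\le t\le o(\sigma^{1/3})$, and likewise for $g$. Part (1)
follows from Proposition \ref{comparison}(a) with $Y_2$ standard normal.

For $\alpha<1$, the condition $\alpha\le1-2/k$ reads
$k-1\ge(1+\alpha)/(1-\alpha)$, that is, $k>\varrho(\alpha)$. This is part (2).

For $\alpha=1$ the condition reads $k=\infty$, which certainly holds when
$\Psi(f;\cdot)=\Psi(g;\cdot)$. Conversely, if $k=\infty$ then
$\hat\Psi(f;z)-\hat\Psi(g;z)$ is a constant multiple of $z$. It is bounded on
the imaginary axis, so it vanishes, and the two distributions have the same
characteristic function. This is part (3).
\end{proof}

\subsection{The range $1\le\Delta\le c\sigma$}

\begin{proof}[Proof of Part (4) of Theorem \ref{main}]
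If $f=g$, the two sides of \eqref{compare} are equal. Suppose conversely that
\eqref{compare} holds uniformly in $1\le\Delta\le c\sigma$. Then
$\Psi(f;\cdot)=\Psi(g;\cdot)$ by part (3). For every small fixed $z>0$,
Proposition \ref{comparison}(b) gives $M_f(z\sigma)\sim M_g(z\sigma)$, and so
by \eqref{M}
\[
 e^{E_f(z)}L(f;z)=e^{E_g(z)}L(g;z).
\]
Both sides are entire, so this holds for all complex $z$. In particular
$L(f;z)$ and $L(g;z)$ have the same zeros.

Fix a prime $p$. By Corollary \ref{euler}, $z=(\log(p-1)+\pi i)/f(p)$ is one
of these zeros, so $e^{zg(q)}=1-q$ for some prime $q$. With $r=g(q)/f(p)>0$,
this says that
\[
 (p-1)^re^{\pi ir}=1-q.
\]
The right side is negative, so $r$ is an odd positive integer. Then
\[
 q=1+(p-1)^r\equiv0\pmod p.
\]
Hence $q=p$ and $g(p)=rf(p)\ge f(p)$. By symmetry $f(p)=g(p)$. As $p$ was
arbitrary and both functions are strongly additive, $f=g$.
\end{proof}

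\end{document}
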